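\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}_0^\infty}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Variational formulae for eigenvalues of diffusions]{Variational formulae for the eigenvalues of diffusion operators: equality on the line and estimates in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnefont and Joulin bounded the max-min eigenvalues of a one-dimensional diffusion operator by two variational formulae, which they showed to coincide on the discrete spectrum. We prove that on the line both formulae are exact for every potential and every index, and we determine when the extrema are attained. We also extend them to $\R^d$, where they bound the whole sequence of eigenvalues, with multiplicities, and are exact for all product measures. Applications include sharp Brascamp-Lieb inequalities of every order and dimension-free estimates for perturbed Subbotin distributions. Finally, their bound on the gap between the first two positive eigenvalues is shown to hold for all subsequent gaps.
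\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a smooth potential on $\R^d$ such that $d\mu=e^{-V}dx$ is a finite measure. The diffusion operator
\[
Lf=\Delta f-\nabla V\cdot\nabla f
\]
is self-adjoint in $L^2(\mu)$, and the max-min principle attaches to it a sequence $0=\lambda_0(-L)\le\lambda_1(-L)\le\cdots$. These numbers control the convergence of the diffusion to equilibrium. They can rarely be computed, so one looks for formulae which turn a choice of test functions into a bound, and which lose nothing once the choice is optimized. \smallskip

For $d=1$, such a formula for $\lambda_1(-L)$ is due to Chen and Wang \cite{CW}. Bonnefont and Joulin \cite[Theorem 3.4]{BJ} reached the higher eigenvalues by iterating an intertwining with weighted derivatives. To weights $a_1,\dots,a_n$ they associate explicit functions $M_0,\dots,M_{n-1}$, and their estimates read
\begin{equation}\label{eq:BJ}
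\sup_{a_1,\dots,a_n}\sum_{k=0}^{n-1}\inf_\R M_k\le\lambda_n(-L)\le\inf_{a_1,\dots,a_n}\sum_{k=0}^{n-1}\sup_\R M_k ,
\end{equation}
the intermediate operators being required to have a finite invariant measure and a spectral gap. They obtain equality when $\lambda_n(-L)$ is in the discrete spectrum, and equality on the left when $\lambda_{n-1}(-L)$ is; in the latter case they ask whether the supremum is attained. (We refer throughout to the arXiv version of \cite{BJ}.) For $d\ge2$, weighted intertwinings have given bounds on $\lambda_1(-L)$ \cite{ABJ} and on $\lambda_{d+1}(-L)$ \cite{BJ2}. Milman \cite{Mil} compared entire spectra by another method, which needs a Lipschitz map transporting a model measure onto $\mu$. \smallskip

This paper improves \eqref{eq:BJ} in two directions. On the line, both inequalities turn out to be equalities without any spectral assumption, and the supremum is always attained. The lower bound needs no condition on the weights, and the upper bound only needs the associated measures to be finite. In dimension $d$, we attach a sequence of weights to each coordinate. The functions $M_k$ become symmetric matrices $M_\alpha$, $\alpha\in\N^d$, and we prove that if $M_\alpha\ge\diag(m_{1,\alpha_1},\dots,m_{d,\alpha_d})\ge0$ for all $\alpha$, then the eigenvalues of $-L$ dominate, term by term, the non-decreasing rearrangement of the numbers
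\[
\sum_{i=1}^d\ \sum_{k<\alpha_i}m_{i,k},\qquad\alpha\in\N^d .
\]
There is a matching upper bound. Both are exact for product measures, and an example shows that exactness does not extend to all measures on $\R^2$. \smallskip

The difficulty in higher dimension lies in the multiplicities. Iterating the intertwining component by component costs $d^k$ orthogonality conditions at order $k$, whereas there are only $\binom{d+k-1}{k}$ derivatives of that order. We therefore treat all the weighted derivatives at once, as a flat first-order system, and apply H\"ormander's $L^2$ method to this system a single time. The main point is to find a scalar product for which the curvature of the system is non-negative. The analytic scheme is that of Cordero-Erausquin's Brascamp-Lieb inequality for matrix weights \cite{CE2}, which follows work of Raufi \cite{Rau}. We were also guided by a Bochner inequality of Balasubramanian and Kasiviswanathan \cite{BK} for unweighted derivatives of any order under uniform convexity, although we do not use it. \smallskip

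Section \ref{sect:prelim} fixes the notation. Section \ref{sect:main} proves the main result, Theorem \ref{theo:main}. Section \ref{sect:ex} applies it to uniformly convex potentials and to Subbotin distributions, for which it gives the order of growth that \cite{BJ} approached without reaching. Section \ref{sect:gap} deals with the problem of consecutive gaps raised at the end of \cite{BJ}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Intertwinings}
Let $e_1,\dots,e_d$ be the canonical basis, and order $\N^d=\{0,1,\dots\}^d$ coordinatewise. A \emph{lower set} is a finite non-empty $\cA\subset\N^d$ such that $0\le\beta\le\alpha\in\cA$ implies $\beta\in\cA$. Its boundary is $\partial\cA=\{\alpha+e_i:\alpha\in\cA,\ 1\le i\le d\}\setminus\cA$. \smallskip

A \emph{system of weights} is a family $a=(a_{i,k})_{1\le i\le d,\,k\ge1}$ of smooth positive functions on $\R$. For $\alpha\in\N^d$ we set
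\[
V_\alpha=V+\sum_{i=1}^d\sum_{k=1}^{\alpha_i}\log a_{i,k}(x_i)^2,\qquad\phi_\alpha=e^{-V_\alpha/2},\qquad d\mu_\alpha=\phi_\alpha^2\,dx ,
\]
and $L_\alpha=\Delta-\nabla V_\alpha\cdot\nabla$. The matrices of interest are
\[
M_\alpha=\nabla^2V_\alpha-\diag\big(b_i\,L_\alpha(1/b_i)\big)_{1\le i\le d},\qquad b_i=a_{i,\alpha_i+1}(x_i).
\]
Equivalently, $(M_\alpha)_{ij}=\partial_{ij}V$ for $i\ne j$, and
\begin{equation}\label{eq:Mii}
(M_\alpha)_{ii}=\tfrac12\,\partial_{ii}(V_\alpha+V_{\alpha+e_i})+\tfrac14\big((\partial_iV_\alpha)^2-(\partial_iV_{\alpha+e_i})^2\big).
\end{equation}
When $d=1$ we drop the index $i$, and $M_k$ is the function denoted $M_{a_0\dots a_k}^{a_{k+1}}$ in \cite{BJ}. \smallskip

The weighted derivatives are defined by $D^0f=f$ and $D^{\alpha+e_i}f=a_{i,\alpha_i+1}(x_i)\,\partial_iD^\alpha f$. This is consistent, because operations in distinct variables commute. The corresponding monomials are
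\[
h_\alpha(x)=\prod_{i=1}^dh_{i,\alpha_i}(x_i),\qquad
h_{i,k}(t)=\int_0^t\frac{dt_1}{a_{i,1}(t_1)}\int_0^{t_1}\frac{dt_2}{a_{i,2}(t_2)}\cdots\int_0^{t_{k-1}}\frac{dt_k}{a_{i,k}(t_k)},
\]
with $h_{i,0}=1$. They satisfy $D^\beta h_\alpha(0)=\mathbf 1_{\alpha=\beta}$, and $D^\beta h_\alpha=0$ unless $\beta\le\alpha$. For a lower set $\cA$, the span $\cP_\cA$ of the $h_\alpha$, $\alpha\in\cA$, thus has dimension $|\cA|$. \smallskip

We compute in $L^2(dx)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$, using
\[
A_{i,\alpha}=\partial_i+\tfrac12\partial_iV_\alpha,\qquad A_{i,\alpha}^*=-\partial_i+\tfrac12\partial_iV_\alpha,\qquad\delta_\alpha G=\sum_iA_{i,\alpha}^*G_i .
\]
Note that $A_{i,\alpha}$ depends on $\alpha$ only through $\alpha_i$, and that $A_{i,\alpha}$ commutes with $A_{j,\alpha}$. The intertwining of \cite{ABJ,BJ} takes the following form.

\begin{lemma}
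For every smooth $f$ and every $G\in\Cc(\R^d,\R^d)$,
\begin{gather}
A_{i,\alpha}(\phi_\alpha D^\alpha f)=\phi_{\alpha+e_i}D^{\alpha+e_i}f,\label{eq:jet}\\
A_{i,\alpha}A_{j,\alpha}^*=A_{j,\alpha+e_i}^*A_{i,\alpha+e_j}+(M_\alpha)_{ij},\label{eq:comm}\\
\|\delta_\alpha G\|^2=\sum_{i,j}\langle A_{i,\alpha+e_j}G_j,A_{j,\alpha+e_i}G_i\rangle+\langle M_\alpha G,G\rangle.\label{eq:boch}
\end{gather}
\end{lemma}

\begin{proof}
The first identity follows from $A_{i,\alpha}(\phi_\alpha g)=\phi_\alpha\partial_ig$. For $i\ne j$, the second says that $[A_{i,\alpha},A_{j,\alpha}^*]=\partial_{ij}V$, and for $i=j$ it is \eqref{eq:Mii}. The third follows from the second by integration by parts.
\end{proof}

Finally, to an array of real numbers $m=(m_{i,k})_{1\le i\le d,\,k\ge0}$ we associate
\[
m_\alpha=\diag(m_{1,\alpha_1},\dots,m_{d,\alpha_d}),\qquad\Lambda_i(k)=\sum_{l<k}m_{i,l},\qquad\Lambda(\alpha)=\sum_i\Lambda_i(\alpha_i).
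\]
If $m\ge0$, the non-decreasing rearrangement of the numbers $\Lambda(\alpha)$ is
\[
\Lambda_n^*(m)=\min\Big\{\max_{\cA}\Lambda:\ \cA\text{ a lower set},\ |\cA|=n+1\Big\},\qquad n\in\N .
\]

\subsection{Spectral analysis}
We use the following classical facts, cf.\ \cite{Hel}. The operators $-L_\alpha$ are essentially self-adjoint on $\Cc$, and so is every Schr\"odinger operator with smooth potential which is bounded below on $\Cc$. The form domain of $-L$ is $H^1(\mu)=\{f\in L^2(\mu):\nabla f\in L^2(\mu)\}$, in which $\Cc$ is dense. \smallskip

For such an operator $T$, the number $\lambda_n(T)$ is the infimum, over subspaces of dimension $n+1$ of the form domain or of $\Cc$, of the largest Rayleigh quotient. It is also the supremum, over $n$ orthogonality conditions, of the infimum of the Rayleigh quotient. Either $\lambda_n(T)$ is a discrete eigenvalue, or it is the bottom of the essential spectrum and equals $\lambda_j(T)$ for all $j\ge n$. We write $N(T,s)$ for the rank of the spectral projection $\mathbf 1_{(-\infty,s]}(T)$. It is the maximal dimension of a subspace of the form domain on which the Rayleigh quotient is at most $s$. \smallskip

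For a Schr\"odinger operator $T$ on the line as above, the eigenvalues are simple. The equation $T\phi=\lambda_0(T)\phi$ always has a smooth positive solution, which can be taken in $L^2$ if $\lambda_0(T)$ is an eigenvalue, cf.\ \cite[Chapter 4]{Pin}. \smallskip

When $d=1$ we put $H_k=A_k^*A_k$ and $K_k=A_kA_k^*$. Then $H_k$ is unitarily equivalent to $-L_k$, and \eqref{eq:comm} gives
\begin{equation}\label{eq:chain}
K_k=H_{k+1}+M_k,\qquad M_k=\frac{K_k\phi_{k+1}}{\phi_{k+1}} .
\end{equation}
Choosing the weight $a_{k+1}=\phi_k/\phi_{k+1}$ amounts to choosing the positive function $\phi_{k+1}$. The next lemma is a case of the commutation formula \cite{Dei,Joh}. It needs no spectral gap.

\begin{lemma}\label{lem:shift}
Let $d=1$. If $\mu_k$ is finite, then $\lambda_{j+1}(H_k)=\lambda_j(K_k)$ for $j\ge0$, and $N(H_k,s)=1+N(K_k,s)$ for $s\ge0$.
\end{lemma}

\begin{proof}
By the polar decomposition of the closure of $A_k$, the operators $H_k$ and $K_k$ are unitarily equivalent on the orthogonal complements of their kernels. The kernel of $H_k$ is spanned by $\phi_k$. An element of the kernel of $K_k$ is a multiple of $1/\phi_k$, and $1/\phi_k\notin L^2$ by the Cauchy-Schwarz inequality.
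\end{proof}

\section{Main result}\label{sect:main}

The two-sided estimates come from two functional inequalities involving $\cP_\cA$. The first one rests on an algebraic lemma, with which we begin.

\subsection{A positivity lemma}
Fix a real array $m$, a lower set $\cA$ and a number $\lambda$ such that
\begin{equation}\label{eq:sep}
r_\alpha:=\lambda-\Lambda(\alpha)\quad\text{is positive on }\cA\text{ and non-positive on }\partial\cA .
\end{equation}
Define positive numbers $p_\gamma$, $\gamma\in\cA$, by
\begin{equation}\label{eq:p}
p_0=1,\qquad r_\gamma\,p_\gamma=\sum_{i=1}^dp_{\gamma-e_i}\quad(\gamma\ne0),
\end{equation}
where $p_\beta=0$ if $\beta$ has a negative coordinate.

\begin{lemma}\label{lem:key}
Let $G_\alpha=(G_{i,\alpha})_{1\le i\le d}$ be vectors of $\R^d$, equal to zero for $\alpha\notin\cA$, and put $Z_\alpha=p_\alpha^{-1}\sum_jp_{\alpha-e_j}G_{j,\alpha-e_j}$ for $\alpha\in\cA$. Then
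\begin{equation}\label{eq:key}
\sum_{\alpha\in\cA}p_\alpha\Big(m_\alpha G_\alpha\cdot G_\alpha+Z_\alpha^2-\sum_{i,j}G_{j,\alpha+e_i}G_{i,\alpha+e_j}\Big)\ge\lambda|G_0|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:super}
p_\gamma\,p_{\gamma-e_i-e_j}\ge p_{\gamma-e_i}\,p_{\gamma-e_j},\qquad\gamma\in\cA,\quad i\ne j .
\end{equation}
For $t>0$ let
\[
u_{i,0}(t)=1,\qquad u_{i,k}(t)=\int_0^te^{\Lambda_i(k)(t-s)}u_{i,k-1}(s)\,ds,\qquad u_\gamma=\prod_iu_{i,\gamma_i}.
\]
With the convention $u_{i,-1}=0$, we have $u_\gamma'=\Lambda(\gamma)u_\gamma+\sum_iu_{\gamma-e_i}$, and $u_\gamma(0)=0$ if $\gamma\ne0$. Moreover $u_\gamma(t)\le t^{|\gamma|}\exp(t\max_{\beta\le\gamma}\Lambda(\beta))$, and this maximum is less than $\lambda$ for $\gamma\in\cA$. An integration by parts then shows that the solution of \eqref{eq:p} is
\[
p_\gamma=\lambda\int_0^\infty e^{-\lambda t}u_\gamma(t)\,dt .
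\]
Each $u_{i,k}$ is log-concave, being a convolution of log-concave functions of the form $e^{ct}\mathbf 1_{t>0}$. Hence $u_{i,k-1}/u_{i,k}=(\log u_{i,k})'-\Lambda_i(k)$ is non-increasing. By Chebyshev's integral inequality, the functions $u_{i,\gamma_i-1}/u_{i,\gamma_i}$ and $u_{j,\gamma_j-1}/u_{j,\gamma_j}$ have non-negative covariance under the probability measure $\lambda p_\gamma^{-1}e^{-\lambda t}u_\gamma\,dt$. This is \eqref{eq:super}. \smallskip

Now let $\gamma\in(\cA\setminus\{0\})\cup\partial\cA$. Put $I=\{i:\gamma-e_i\in\cA\}$ and $g_i=G_{i,\gamma-e_i}$ for $i\in I$. Since $m_{i,\gamma_i-1}=r_{\gamma-e_i}-r_\gamma$, the left-hand side of \eqref{eq:key} is the sum over these $\gamma$ of
\[
\Theta_\gamma=\sum_{i\in I}(r_{\gamma-e_i}-r_\gamma)p_{\gamma-e_i}g_i^2+\frac{\mathbf 1_{\gamma\in\cA}}{p_\gamma}\Big(\sum_{i\in I}p_{\gamma-e_i}g_i\Big)^2-\sum_{i,j\in I}p_{\gamma-e_i-e_j}g_ig_j ,
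\]
the middle term being absent if $\gamma\notin\cA$. For $\gamma=e_i$ we find
\[
\Theta_{e_i}=\big(\lambda-r_{e_i}+\max(r_{e_i},0)\big)G_{i,0}^2\ge\lambda G_{i,0}^2 .
\]
It remains to see that $\Theta_\gamma\ge0$ when $|\gamma|\ge2$. In that case \eqref{eq:p} gives $r_{\gamma-e_i}p_{\gamma-e_i}\ge\sum_{j\in I}p_{\gamma-e_i-e_j}$ for $i\in I$, so that
\[
\Theta_\gamma\ge\frac12\sum_{i,j\in I}p_{\gamma-e_i-e_j}(g_i-g_j)^2-r_\gamma\sum_{i\in I}p_{\gamma-e_i}g_i^2+\frac{\mathbf 1_{\gamma\in\cA}}{p_\gamma}\Big(\sum_{i\in I}p_{\gamma-e_i}g_i\Big)^2 .
\]
If $\gamma\in\partial\cA$, this is non-negative because $r_\gamma\le0$. If $\gamma\in\cA$, then $r_\gamma=p_\gamma^{-1}\sum_{j\in I}p_{\gamma-e_j}$ and the right-hand side equals
\[
\frac12\sum_{i,j\in I}\Big(p_{\gamma-e_i-e_j}-\frac{p_{\gamma-e_i}\,p_{\gamma-e_j}}{p_\gamma}\Big)(g_i-g_j)^2 ,
\]
which is non-negative by \eqref{eq:super}.
\end{proof}

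\subsection{Two functional inequalities}
A lower bound on the matrices $M_\alpha$ yields an approximation inequality of Jackson type.

\begin{prop}\label{prop:jackson}
Assume \eqref{eq:sep}, and that $M_\alpha\ge m_\alpha$ on $\R^d$ for all $\alpha\in\cA$. Then for every $f\in H^1(\mu)$,
\begin{equation}\label{eq:jackson}
\inf_{P\in\cP_\cA\cap L^2(\mu)}\int(f-P)^2d\mu\le\int(M_0-m_0+\lambda I)^{-1}\nabla f\cdot\nabla f\,d\mu\le\frac1\lambda\int|\nabla f|^2d\mu .
\end{equation}
In particular $\lambda_{|\cA|}(-L)\ge\lambda$.
\end{prop}

\begin{proof}
Consider families $T=(T_\alpha)$ of functions and $G=(G_\alpha)$ of vector fields, indexed by $\cA$ and extended by zero outside $\cA$. On both we use the scalar product $\langle T,S\rangle_p=\sum_{\alpha\in\cA}p_\alpha\langle T_\alpha,S_\alpha\rangle$. The operator
\[
(\cD T)_{i,\alpha}=A_{i,\alpha}T_\alpha-T_{\alpha+e_i}
\]
has formal adjoint $(\cD^*G)_\alpha=\delta_\alpha G_\alpha-Z_\alpha$, $\alpha\in\cA$, with $Z_\alpha$ as in Lemma \ref{lem:key}. Since $\cA$ is a lower set, the formula defining $\cD T$ is valid for all $\alpha\in\N^d$. \smallskip

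Let $T$ be smooth with compact support, let $G=\cD T$, and set
\[
X^\alpha_{ij}=A_{i,\alpha+e_j}G_{j,\alpha}-G_{j,\alpha+e_i}.
\]
This matrix is symmetric, since for $i\ne j$
\[
X_{ij}^\alpha=A_{i,\alpha}A_{j,\alpha}T_\alpha-A_{i,\alpha}T_{\alpha+e_j}-A_{j,\alpha}T_{\alpha+e_i}+T_{\alpha+e_i+e_j}.
\]
An integration by parts and a shift of indices give
\[
\sum_{\beta\in\cA}p_\beta\langle\delta_\beta G_\beta,Z_\beta\rangle=\sum_{\alpha\in\cA}p_\alpha\sum_{i,j}\langle A_{i,\alpha+e_j}G_{j,\alpha},G_{i,\alpha+e_j}\rangle .
\]
Expanding the square and using \eqref{eq:boch}, we obtain
\[
\|\cD^*G\|_p^2=\sum_{\alpha\in\cA}p_\alpha\Big(\sum_{i,j}\langle X^\alpha_{ij},X^\alpha_{ji}\rangle+\langle M_\alpha G_\alpha,G_\alpha\rangle+\|Z_\alpha\|^2-\sum_{i,j}\langle G_{j,\alpha+e_i},G_{i,\alpha+e_j}\rangle\Big).
\]
The first term is non-negative by symmetry. Lemma \ref{lem:key}, applied at each point, therefore gives
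\begin{equation}\label{eq:apriori}
\|\cD^*\cD T\|_p^2\ge\langle(M_0-m_0+\lambda I)G_0,G_0\rangle .
\end{equation}

Next, let $\mathcal N$ be the space of square integrable families orthogonal to all such $\cD^*\cD T$. Any $S\in\mathcal N$ solves the system $\cD^*\cD S=0$, whose principal part is $-\Delta$, so it is smooth. Testing against $\chi^2S$ with $\chi\in\Cc$ gives
\[
\|\chi\,\cD S\|_p\le2\|\nabla\chi\|_\infty\|S\|_p ,
\]
and dilating $\chi$ shows that $\cD S=0$. Along each ray from the origin this is a linear differential equation, so its solutions form a space of dimension at most $|\cA|$. By \eqref{eq:jet}, the families $(\phi_\alpha D^\alpha P)_\alpha$ with $P\in\cP_\cA$ are solutions, hence they are the only ones. Thus $S_0=\phi_0P$ for some $P\in\cP_\cA\cap L^2(\mu)$. \smallskip

By density we may assume $f\in\Cc$. Let $F_0=\phi_0f$ and $F_\alpha=0$ for $\alpha\ne0$. The only non-zero component of $\cD F$ is $(\cD F)_0=\phi_0\nabla f$. If $E$ denotes the middle term of \eqref{eq:jackson}, the Cauchy-Schwarz inequality and \eqref{eq:apriori} yield
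\[
\langle F,\cD^*\cD T\rangle_p^2=\langle\phi_0\nabla f,G_0\rangle^2\le E\,\|\cD^*\cD T\|_p^2 .
\]
Hence the orthogonal projection $S$ of $F$ on $\mathcal N$ satisfies $\|F-S\|_p^2\le E$. Keeping only the component $\alpha=0$ gives \eqref{eq:jackson}. The last assertion follows by taking $f$ orthogonal to $\cP_\cA\cap L^2(\mu)$.
\end{proof}

An upper bound on the matrices yields an inequality of Bernstein type.

\begin{prop}\label{prop:bern}
Let $\cA$ be a lower set and $m\ge0$, and assume that $M_\alpha\le m_\alpha$ on $\R^d$ for all $\alpha\in\cA$. Then for every $P\in\cP_\cA\cap L^2(\mu)$,
\[
\int|\nabla P|^2d\mu\le\Big(\max_\cA\Lambda\Big)\int P^2d\mu .
\]
\end{prop}

\begin{proof}
Put $r_\alpha=\max_\cA\Lambda-\Lambda(\alpha)$ and $T_\alpha=\phi_\alpha D^\alpha P$, which vanishes for $\alpha\notin\cA$. Take $\chi\in\Cc$ with $0\le\chi\le1$, $|\nabla\chi|\le\varepsilon$ and $\chi=1$ on the ball of radius $1/\varepsilon$. With $\chi^0=1$, set
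\[
t_\alpha=\|\chi^{|\alpha|}T_\alpha\|^2,\qquad s_\alpha=\sum_it_{\alpha+e_i}.
\]
We prove by downward induction on $\alpha\in\cA$ that $s_\alpha\le(r_\alpha+o(1))\,t_\alpha$ as $\varepsilon\to0$. The case $\alpha=0$ gives the proposition. \smallskip

If $\alpha$ is maximal in $\cA$, then $s_\alpha=0$. Otherwise let $k=|\alpha|$ and $G_i=\chi^{k+2}T_{\alpha+e_i}$. By \eqref{eq:jet},
\[
A_{j,\alpha+e_i}G_i=\chi^{k+2}T_{\alpha+e_i+e_j}+(k+2)\chi^{k+1}(\partial_j\chi)T_{\alpha+e_i}.
\]
From \eqref{eq:boch} we have $\|\delta_\alpha G\|^2\le\sum_{i,j}\|A_{j,\alpha+e_i}G_i\|^2+\sum_im_{i,\alpha_i}\|G_i\|^2$. Therefore
\begin{align*}
\|\delta_\alpha G\|&\le\Big(\sum_i(s_{\alpha+e_i}+m_{i,\alpha_i}t_{\alpha+e_i})\Big)^{1/2}+(k+2)\varepsilon\sqrt{s_\alpha}\\
&\le(\sqrt{r_\alpha}+o(1))\sqrt{s_\alpha},
\end{align*}
by the induction hypothesis and $r_{\alpha+e_i}+m_{i,\alpha_i}=r_\alpha$; the terms with $\alpha+e_i\notin\cA$ vanish. On the other hand, integrating by parts,
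\[
s_\alpha=\sum_i\langle A_{i,\alpha}T_\alpha,\chi^kG_i\rangle\le\sqrt{t_\alpha}\,\big(\|\delta_\alpha G\|+k\varepsilon\sqrt{s_\alpha}\big).
\]
The two inequalities together complete the induction.
\end{proof}

\subsection{Main result}
We can now state the variational formulae. An empty supremum is read as $0$ and an empty infimum as $+\infty$.

\begin{theo}\label{theo:main}
Let $V\in\mathcal C^\infty(\R^d)$ be such that $\mu$ is finite, and let $n\ge1$. \smallskip

\noindent\textbf{Two-sided estimates.} We have
\begin{equation}\label{eq:main}
\sup_{M_\alpha\ge m_\alpha}\Lambda_n^*(m)\le\lambda_n(-L)\le\inf_{\substack{M_\alpha\le m_\alpha\\ h_\alpha\in L^2(\mu)}}\Lambda_n^*(m),
\end{equation}
where both extrema are over the systems of weights $a$ and the arrays $m\ge0$ which satisfy the indicated conditions for all $\alpha\in\N^d$. \smallskip

\noindent\textbf{Optimality.} If $\mu$ is a product of measures on $\R$, both inequalities in \eqref{eq:main} are equalities and the supremum is attained. For $d=1$ we have moreover
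\begin{equation}\label{eq:line}
\max_{a_1,\dots,a_n}\sum_{k=0}^{n-1}\inf_\R M_k=\lambda_n(-L)=\inf_{\substack{a_1,\dots,a_n\\ \mu_1,\dots,\mu_n\ \mathrm{finite}}}\ \sum_{k=0}^{n-1}\sup_\R M_k ,
\end{equation}
the maximum being over all weights, with the following complements.
\begin{itemize}
\item[$(i)$] The infimum is attained if and only if $-L$ has $n+1$ linearly independent eigenfunctions with eigenvalues in $[0,\lambda_n(-L)]$.
\item[$(ii)$] If $\lambda_1(-L)>0$, then \eqref{eq:line} remains true, with the maximum still attained, when one also requires as in \cite{BJ} that $\mu_k$ be finite and $\lambda_1(-L_k)>0$ for all $k<n$.
\end{itemize}
\end{theo}

\begin{proof}
We write $\lambda_j$ for $\lambda_j(-L)$. \smallskip

\emph{Step 1: the inequalities.} Suppose that $M_\alpha\ge m_\alpha\ge0$ for all $\alpha$ and that $\lambda=\Lambda_n^*(m)>0$. The set $\cA=\{\Lambda<\lambda\}$ has at most $n$ elements, for otherwise it would contain a lower set with $n+1$ elements. It is a lower set satisfying \eqref{eq:sep}, so $\lambda_n\ge\lambda$ by Proposition \ref{prop:jackson}. For the upper bound, take a lower set $\cA$ realizing $\Lambda_n^*(m)$. By Proposition \ref{prop:bern}, $\cP_\cA$ is a subspace of $H^1(\mu)$ of dimension $n+1$ on which the Rayleigh quotient is at most $\Lambda_n^*(m)$. This proves \eqref{eq:main}. \smallskip

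From here to the end of Step 5, let $d=1$. Given arbitrary weights, put $m_k=\inf M_k$ for $k<n$ and $\lambda=\Lambda(n)$. If $\lambda>0$, let $n'\le n$ be the first index with $\Lambda(n')\ge\lambda$. Proposition \ref{prop:jackson} with $\cA=\{0,\dots,n'-1\}$ gives $\lambda\le\lambda_n$, whatever the signs of the $m_k$. If $\mu_1,\dots,\mu_n$ are finite, Lemma \ref{lem:shift} and \eqref{eq:chain} give
\[
\lambda_{j+1}(H_k)=\lambda_j(K_k)\le\lambda_j(H_{k+1})+\sup M_k,\qquad k<n .
\]
Since $\lambda_0(H_n)=0$, we get $\lambda_n\le\sum_{k<n}\sup M_k$ by iterating, as in \cite{BJ}. \smallskip

\emph{Step 2: there are weights with $M_k=\lambda_{k+1}-\lambda_k$ for all $k$.} As long as $\mu_k$ is finite, let $\phi_{k+1}$ be a positive solution of $K_k\phi=\lambda_0(K_k)\phi$, taken in $L^2$ if $\lambda_0(K_k)$ is an eigenvalue. (On the discrete spectrum this is the construction of \cite{Cru,BJ}.) Then $M_k=\lambda_0(K_k)$ is constant, and Lemma \ref{lem:shift} gives by induction
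\[
\lambda_j(K_k)=\lambda_{j+k+1}-\lambda_k,\qquad j\ge0 .
\]
Suppose that $\mu_{k+1}$ is the first infinite measure so obtained. Then $\lambda_0(K_k)$ is not an eigenvalue, hence $\lambda_l=\lambda_{k+1}$ for all $l>k$. For these $l$ we continue with $\phi_{l+1}=1/\phi_l$, which gives $M_l=0$ because $A_l^*(1/\phi_l)=0$. This proves the claim, and with it the first equality of \eqref{eq:line}. \smallskip

\emph{Step 3: the upper formula.} Fix $\varepsilon>0$. For each $j<n$, choose a subspace of $\Cc$ of dimension $j+1$ on which the Rayleigh quotient of $K_0$ is at most $\lambda_{j+1}+\varepsilon$. Let $Q\ge0$ be smooth, equal to zero on an interval supporting these subspaces, and at least $x^2(1+e^V)$ for large $|x|$. Since $K_0\ge0$ and $Q\to\infty$, the operator $K_0+Q$ has compact resolvent. Denote its eigenvalues by $0\le E_0<E_1<\cdots$ and its eigenfunctions by $\psi_0>0,\psi_1,\dots$. By the choice of $Q$, we have $E_j\le\lambda_{j+1}+\varepsilon$ for $j<n$. \smallskip

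Take $\phi_1=\psi_0$. Then $M_0=E_0-Q$, and $H_1=K_0+Q-E_0$ has discrete spectrum. Step 2, started from $\mu_1$, provides further weights with $M_k=E_k-E_{k-1}$ for $k\ge1$. For all $k\ge1$ the measure $\mu_k$ is finite and $\lambda_1(-L_k)>0$. Setting $m_k=\sup M_k\ge0$, we have
\begin{equation}\label{eq:approx}
\sum_{l<k}m_l=E_{k-1}\le\lambda_k+\varepsilon,\qquad1\le k\le n .
\end{equation}
This proves the second equality of \eqref{eq:line}, including under the constraints of $(ii)$. \smallskip

For later use we check that the monomials of these weights are bounded. Let $P_j$ be a primitive of $e^{V/2}\psi_j$. It is bounded, since
\[
\Big(\int e^{V/2}|\psi_j|\,dx\Big)^2\le\int\frac{e^V}{1+Q}\,dx\int(1+Q)\psi_j^2\,dx<\infty .
\]
For $k,l\ge1$, the operator $A_k$ sends the eigenfunction of index $l$ of $H_k$ to a non-zero multiple of the eigenfunction of index $l-1$ of $H_{k+1}$. Hence $A_j\cdots A_1\psi_j=c\,\phi_{j+1}$ with $c\ne0$. As $\psi_j=A_0(\phi_0P_j)$, the identity \eqref{eq:jet} gives $D^{j+1}P_j=c$. So $P_j-c\,h_{j+1}$ is a combination of $h_0,\dots,h_j$, and all the $h_j$ are bounded by induction. \smallskip

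\emph{Step 4: proof of $(i)$.} The spectrum below $\lambda_n$ is discrete, so the condition means that $N(H_0,\lambda_n)\ge n+1$. Suppose that some weights attain the infimum, and let $s_k=\sup M_k$. We have $0\le\lambda_0(K_k)\le\lambda_0(H_{k+1})+s_k=s_k$. The inequality $K_k\le H_{k+1}+s_k$ extends from $\Cc$ to the form domain of $H_{k+1}$, so for $s\ge0$
\[
N(H_k,s+s_k)=1+N(K_k,s+s_k)\ge1+N(H_{k+1},s).
\]
Starting from $N(H_n,0)=1$, we get $N(H_0,\lambda_n)\ge n+1$. \smallskip

Conversely, assume this inequality and use the weights of Step 2. If $k<n$ and $\mu_0,\dots,\mu_k$ are finite, then $N(K_k,\lambda_n-\lambda_k)\ge n-k\ge1$ by Lemma \ref{lem:shift}. If $\lambda_0(K_k)$ were not an eigenvalue, it would equal $\lambda_{n-k-1}(K_k)=\lambda_n-\lambda_k$ and this rank would be zero. So $\mu_{k+1}$ is finite. These weights are thus admissible, and they attain the infimum. \smallskip

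\emph{Step 5: end of the proof of $(ii)$.} We show that the maximum is attained by induction on $n$, for all finite measures with a spectral gap. Step 2 covers $n=1$. For $n\ge2$, it suffices to find $\phi_1\in L^2$ such that
\begin{equation}\label{eq:ind}
\lambda_1(H_1)>0\qquad\text{and}\qquad\inf M_0+\lambda_{n-1}(H_1)=\lambda_n .
\end{equation}
If $\lambda_0(K_0)<\lambda_1(K_0)$, the ground state of $K_0$ has these properties. Otherwise, eigenvalues being simple, all the $\lambda_j(K_0)$ are equal to $\lambda_n$, and we create exactly one eigenvalue below this level. \smallskip

Let $u>0$ solve $K_0u=\lambda_nu$. Fix $g_0\in\Cc$ equal to $1$ on $[0,1]$, a number $\tau>\int g_0'^2u^2dx$, and $\eta\in(0,1)$ with $\tau\int_0^\eta u^{-2}dx\le1$. Take a smooth $\chi\ge0$ supported in $[0,\eta]$ with $\int\chi u^2dx=\tau$. For $g\in\Cc$,
\[
\langle(K_0-\chi-\lambda_n)(ug),ug\rangle=\int(g'^2-\chi g^2)\,u^2dx .
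\]
This is negative for $g=g_0$. It is non-negative when $g(0)=0$, since then $g^2\le\tau^{-1}\int g'^2u^2dx$ on $[0,\eta]$. Consequently $E=\lambda_0(K_0-\chi)<\lambda_n$, while $\lambda_j(K_0-\chi)=\lambda_n$ for $j\ge1$. Let $\phi_1$ be the ground state of $K_0-\chi$. Then $M_0=E+\chi$ and $H_1=K_0-\chi-E$, so \eqref{eq:ind} holds. \smallskip

\emph{Step 6: product measures.} Here $M_\alpha$ is diagonal, and its entries are the functions $M_{\alpha_i}$ of the factors. Step 2 in each coordinate gives weights and an array $m^0\ge0$ with $M_\alpha=m^0_\alpha$. Step 3 gives other weights, with bounded monomials, and an array $m^\varepsilon\ge0$ with $M_\alpha\le m^\varepsilon_\alpha$. A lower set with $n+1$ elements lies in $\{0,\dots,n\}^d$, so \eqref{eq:main} and \eqref{eq:approx} imply
\[
\Lambda_n^*(m^0)\le\lambda_n\le\Lambda_n^*(m^\varepsilon)\le\Lambda_n^*(m^0)+d\varepsilon .
\]
Letting $\varepsilon\to0$ finishes the proof.
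\end{proof}

Two restrictions in the theorem deserve comment. First, the finiteness of the last measure $\mu_n$ in \eqref{eq:line} is not listed in \cite[Theorem 3.4]{BJ}, but it cannot be omitted. For $n=1$, the weight $a_1=e^{-V}$ gives $M_0=0$ whatever the spectral gap. \smallskip

Second, equality in \eqref{eq:main} can fail on both sides when $\mu$ is not a product in the chosen coordinates. Take $V=(x_1^2+x_2^2)/2+bx_1x_2$ with $0<b<1/2$, so that $\lambda_1(-L)=1-b$ and $\lambda_2(-L)=\min(1+b,2-2b)>1$. If $M_0\ge m_0$, then \eqref{eq:line} applied on the coordinate axes gives $m_{i,0}\le1$, hence $\Lambda_2^*(m)\le1$. If $M_0\le m_0$, then Proposition \ref{prop:bern} applied to $h_{e_i}$ minus its mean shows that $m_{i,0}$ is at least the spectral gap $1-b^2$ of the marginal, hence $\Lambda_1^*(m)\ge1-b^2$.

\section{Examples}\label{sect:ex}

\subsection{Uniformly convex potentials}
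With all weights equal to $1$, we have $M_\alpha=\nabla^2V$ and $h_\alpha=x^\alpha/\alpha!$. If $\nabla^2V\ge\diag(\rho_1,\dots,\rho_d)>0$, Theorem \ref{theo:main} says that the spectrum of $-L$ dominates the Gaussian spectrum $\{\sum_i\rho_i\alpha_i\}$. This comparison is known from Milman's argument \cite{Mil}, based on Caffarelli's contraction theorem. Our proof adds that the orthogonality conditions can be taken to be polynomial. Indeed, Propositions \ref{prop:jackson} and \ref{prop:bern}, with $m_{i,k}=\rho$ and with $\cA=\{|\alpha|<n\}$ and $\cA=\{|\alpha|\le n\}$ respectively, give the following.

\begin{theo}
Let $\rho>0$ and $n\ge1$. If $\nabla^2V\ge\rho I$, then every $f\in H^1(\mu)$ orthogonal to the polynomials of degree less than $n$ satisfies
\[
\int f^2d\mu\le\int\big(\nabla^2V+(n-1)\rho I\big)^{-1}\nabla f\cdot\nabla f\,d\mu\le\frac1{n\rho}\int|\nabla f|^2d\mu .
\]
If $\nabla^2V\le\rho I$, then $\int|\nabla P|^2d\mu\le n\rho\int P^2d\mu$ for every polynomial $P\in L^2(\mu)$ of degree at most $n$.
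\end{theo}

For $V=\rho|x|^2/2$, Hermite polynomials of degree $n$ give equality throughout. The case $n=1$ of the first statement is the Brascamp-Lieb inequality \cite{BL}. The case $n=2$ is due to Cordero-Erausquin \cite{CE1}, with $\lambda_1(-L)\ge\rho$ in place of $\rho$.

\subsection{Perturbed Subbotin distributions}
Let $q\in(1,2)$ and $\theta=2-2/q$, and let $U(t)=(1+t^2)^{q/2}/q$ be the regularized Subbotin potential. On the line, Weyl's law gives the order $n^\theta$ for $\lambda_n(-L)$, and the weights of \cite{BJ} reach every smaller exponent. We obtain the exponent $\theta$ in all dimensions, and in the presence of an interaction. Denote by $\ell_0\le\ell_1\le\cdots$ the numbers $\sum_i\alpha_i^\theta$, $\alpha\in\N^d$, listed with multiplicity.

\begin{theo}
Let $V=\sum_iU(x_i)+\Phi$, where $\Phi$ is smooth and convex and satisfies $x_i\,\partial_i\Phi\ge-B|x_i|$ for all $i$ and some $B\ge0$. Assume that $\mu$ is finite. There is $c>0$, depending only on $q$ and $B$, such that
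\[
\lambda_n(-L)\ge c\,\ell_n,\qquad n\ge1 .
\]
If $\Phi=0$, then also $\lambda_n(-L)\le C\ell_n$, with $C$ depending only on $q$.
\end{theo}

\begin{proof}
Put $\nu=\frac{2-q}{2(q-1)}$ and $z=(1+t^2)^{q-1}$, so that $\nu\theta=1-\theta$ and $1+t^2=z^{2\nu+1}$. Given $\eta\in(0,1]$, let $\tau_k=\eta k^\theta$ and choose functions $U_k$ with $U_0=U$ and
\[
U_k'(t)=t\,(z+\tau_k)^{-\nu}.
\]
We use the weights $a_{i,k}=e^{(U_k-U_{k-1})/2}$, for which $V_\alpha=\sum_iU_{\alpha_i}(x_i)+\Phi$. By \eqref{eq:Mii}, $M_\alpha-\nabla^2\Phi$ is diagonal. With $k=\alpha_i+1$, $t=x_i$ and $v_k=|U_k'|$, its $i$-th entry is
\[
w=\tfrac12(U_{k-1}''+U_k'')+\tfrac14(v_{k-1}-v_k)\big(v_{k-1}+v_k+2\operatorname{sgn}(t)\,\partial_i\Phi\big).
\]
The increment $\varepsilon_k=\tau_k-\tau_{k-1}$ lies between $\theta\eta k^{\theta-1}$ and $\eta k^{\theta-1}$. From $0\le\nu tz'\le(2-q)z$ and the mean value theorem in the variable $\tau$, we get
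\begin{gather*}
(q-1)(z+\tau_k)^{-\nu}\le U_k''\le(z+\tau_k)^{-\nu},\qquad0\le v_{k-1}-v_k\le\nu\varepsilon_k,\\
2\nu\varepsilon_k\,t^2(z+\tau_k)^{-2\nu-1}\le v_{k-1}^2-v_k^2\le2\nu\varepsilon_k .
\end{gather*}

Fix $R\ge2$ with $2^{-\nu}\sqrt{R/2}\ge2B$. Where $z\le Rk^\theta$,
\[
w\ge\big((q-1)(R+1)^{-\nu}-B\nu\eta/2\big)k^{\theta-1},
\]
and we fix $\eta$ so that the bracket is positive. Where $z\ge Rk^\theta$, we have $t^2\ge z^{2\nu+1}/2$ and $z+\tau_k\le2z$. Hence $v_k\ge2B$ and
\[
w\ge\tfrac18(v_{k-1}^2-v_k^2)\ge2^{-2\nu-4}\nu\theta\eta\,k^{\theta-1}.
\]
As $\nabla^2\Phi\ge0$, the lower bound in \eqref{eq:main} applies with $m_{i,k-1}=c\,k^{\theta-1}$, and then $\Lambda_i(k)\ge c\,k^\theta$. \smallskip

If $\Phi=0$, take $\eta=1$. Then $w\le(1+\tau_{k-1})^{-\nu}+\nu\varepsilon_k/2\le(1+\nu/2)k^{\theta-1}$. Each $\log a_{i,k}$ is Lipschitz, so the monomials grow at most exponentially and belong to $L^2(\mu)$. The upper bound in \eqref{eq:main} gives the result with $C=(1+\nu/2)/\theta$.
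\end{proof}

An unconditional convex $\Phi$ satisfies the hypothesis with $B=0$. For such perturbations of the Subbotin product measure, a spectral comparison with constant $1$ is proved by transport in \cite{Mil}. No symmetry is needed here. For instance one may take $\Phi=\sum_{i<j}J_{ij}\sqrt{1+(x_i-x_j)^2}$ with $J_{ij}=J_{ji}\ge0$ and $\sum_jJ_{ij}\le B$.

\section{Estimating all the gaps between consecutive positive eigenvalues}\label{sect:gap}

We return to the line, where $K_0=-\partial^2+W$ with $W=V''/2+V'^2/4$. When $W''\ge2\kappa^2$, it is shown in \cite[Theorem 5.1]{BJ} that $\lambda_2(-L)-\lambda_1(-L)\ge2\kappa$. The higher gaps are left open there, because iterating the argument involves potentials built from unknown eigenfunctions. We avoid the iteration by applying the same argument to $n$ ordered particles, through their classical identification with free fermions.

\begin{theo}
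Let $d=1$. If $W''\ge2\kappa^2$ for some $\kappa>0$, then
\[
\lambda_{n+1}(-L)-\lambda_n(-L)\ge2\kappa,\qquad n\ge1 .
\]
\end{theo}

\begin{proof}
The operator $K_0$ has discrete spectrum, with eigenvalues $E_j=\lambda_{j+1}(-L)$ by Lemma \ref{lem:shift}. Let $\zeta$ be smooth and convex, zero on $(-\infty,0]$ and positive elsewhere. For $s\ge0$, consider on $\R^n$
\[
T_s=-\Delta+\sum_{i=1}^nW(x_i)+s\sum_{i=1}^{n-1}\zeta(x_i-x_{i+1}).
\]
Its potential is $\kappa^2|x|^2$ plus a convex function. By the theorem of Brascamp and Lieb \cite[Theorem 6.1]{BL}, its ground state $\Psi_s$ is then $e^{-\kappa|x|^2/2}$ times a log-concave function. Now $T_s-\lambda_0(T_s)$ is unitarily equivalent to the opposite of the diffusion operator with potential $-2\log\Psi_s$, whose Hessian is at least $2\kappa I$. Hence
\begin{equation}\label{eq:Ts}
\lambda_1(T_s)-\lambda_0(T_s)\ge2\kappa .
\end{equation}

Let $T_\infty$ be defined by restricting the form of $T_0$ to functions vanishing outside the chamber $\{x_1<\dots<x_n\}$. Then $\lambda_j(T_s)\le\lambda_j(T_\infty)$. The form domain of $T_0$ embeds compactly in $L^2$. So, along a sequence $s\to\infty$, the first $j+1$ eigenfunctions of $T_s$ converge to orthonormal functions, which vanish outside the chamber. Lower semicontinuity of the form of $T_0$ then gives $\lambda_j(T_s)\to\lambda_j(T_\infty)$. \smallskip

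Extension by odd reflections identifies $T_\infty$ with the restriction of $T_0$ to antisymmetric functions. Its eigenvalues are therefore the sums $E_{j_1}+\dots+E_{j_n}$ with $j_1<\dots<j_n$. The two smallest differ by $E_n-E_{n-1}$, and we conclude by letting $s\to\infty$ in \eqref{eq:Ts}.
\end{proof}

Gaussian potentials give equality for every $n$. For $V=x^4/4-\beta x^2/2$ with $\beta\ge0$, we have $W''=\frac{15}2x^4-6\beta x^2+3+\frac{\beta^2}2\ge3-\frac{7}{10}\beta^2$. Thus, when $\beta^2<30/7$, any two consecutive positive eigenvalues are at least $\sqrt{6-7\beta^2/5}$ apart.

\begin{thebibliography}{99}

\bibitem{ABJ} M. Arnaudon, M. Bonnefont and A. Joulin. Intertwinings and generalized Brascamp-Lieb inequalities. \emph{Rev. Mat. Iberoam.} 34 (2018), 1021--1054.

\bibitem{BK} K. Balasubramanian and S. Kasiviswanathan. A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures. arXiv:2610.07728.

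\bibitem{BJ} M. Bonnefont and A. Joulin. A note on eigenvalues estimates for one-dimensional diffusion operators. \emph{Bernoulli} 28 (2022), 64--86. arXiv:1906.02496.

\bibitem{BJ2} M. Bonnefont and A. Joulin. Intertwinings, second-order Brascamp-Lieb inequalities and spectral estimates. arXiv:1710.08106.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CW} M.-F. Chen and F.-Y. Wang. Estimation of spectral gap for elliptic operators. \emph{Trans. Amer. Math. Soc.} 349 (1997), 1239--1267.

\bibitem{CE1} D. Cordero-Erausquin. Transport inequalities for log-concave measures, quantitative forms, and applications. \emph{Canad. J. Math.} 69 (2017), 481--501.

\bibitem{CE2} D. Cordero-Erausquin. On matrix-valued log-concavity and related Pr\'ekopa and Brascamp-Lieb inequalities. arXiv:1801.04862.

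\bibitem{Cru} M. M. Crum. Associated Sturm-Liouville systems. \emph{Quart. J. Math. Oxford} 6 (1955), 121--127.

\bibitem{Dei} P. A. Deift. Applications of a commutation formula. \emph{Duke Math. J.} 45 (1978), 267--310.

\bibitem{Hel} B. Helffer. \emph{Spectral theory and its applications}. Cambridge University Press, 2013.

\bibitem{Joh} J. Johnsen. On the spectral properties of Witten-Laplacians, their range projections and Brascamp-Lieb's inequality. \emph{Integral Equations Operator Theory} 36 (2000), 288--324.

\bibitem{Mil} E. Milman. Spectral estimates, contractions and hypercontractivity. \emph{J. Spectr. Theory} 8 (2018), 669--714.

\bibitem{Pin} R. G. Pinsky. \emph{Positive harmonic functions and diffusion}. Cambridge University Press, 1995.

\bibitem{Rau} H. Raufi. Log concavity for matrix-valued functions and a matrix-valued Pr\'ekopa theorem. Preprint, 2013.

\end{thebibliography}

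\end{document}
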